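# The non-trapping resolvent estimate without microlocal analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Vasy–Zworski semiclassical resolvent estimate on asymptotically Euclidean manifolds, in its full generality. We show that non-trapping implies a sum-of-squares identity between polynomials in the momentum $\xi$. Replacing $\xi$ by $hD$ and integrating by parts gives the estimate. The proof uses no pseudodifferential calculus, sharp Gårding inequality, semiclassical measures, propagation of singularities or Mourre theory.

## 1. Introduction

Let $X$ be a compact $n$-dimensional manifold with boundary, with interior $M$ and boundary defining function $x$. Let $r\ge1$ be a smooth function on $M$ equal to $1/x$ near $\partial X$. Let $\Delta\ge0$ be the Laplacian of a scattering metric $g$. Thus $g=x^{-4}dx^2+x^{-2}g'$ near $\partial X$, where $g'$ is a smooth symmetric 2-tensor that restricts to a metric $g_\partial$ on $\partial X$.

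Let $P=h^2\Delta+V$ be a long range perturbation in the sense of [VZ]. This is a self-adjoint, classically elliptic, second order semiclassical differential operator such that, near $\partial X$,
$$V=x^\gamma\sum_{j+|\alpha|\le2}v_{j\alpha}(x,y,h)\,(hx^2D_x)^j(hxD_y)^\alpha,\qquad\gamma>0.$$
The $v_{j\alpha}$ are bounded together with all their $x\partial_x$ and $\partial_y$ derivatives. They are independent of $h$ up to $O(h)$ in the same seminorms, and so are the coefficients of $V$ on compact subsets of $M$. (In [VZ], $hD_y$ is printed for the scattering vector field $hxD_y$; compare the formula for the symbol given there.)

Let $p$ be the real, $h$-independent principal symbol of $P$, and let $H_p$ be its Hamilton vector field. An energy $\lambda>0$ is *non-trapping* if $r\to\infty$ in both time directions along every trajectory of $H_p$ in $\{p=\lambda\}$.

Put $R(\zeta)=(P-\zeta)^{-1}$. The semiclassical scattering Sobolev space $H^{m,l}$ has the norm
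$$\|u\|_{m,l}=\|(1+h^2\Delta)^{m/2}r^lu\|,$$
where $\|\cdot\|$ is the norm of $L^2(M,g)$.

**Theorem** (Vasy–Zworski [VZ]). *Let $I\subset(0,\infty)$ be a compact interval of non-trapping energies, and let $s>\frac12$ and $m\in\mathbb R$. There are $C,h_0>0$ such that*
$$\|R(\lambda+it)f\|_{m,-s}\le Ch^{-1}\|f\|_{m-2,s}$$
*for all $\lambda\in I$, all real $t\ne0$ and all $0<h<h_0$.*

The range $h<h_0$ is that of [VZ, §3].

### Earlier proofs

On $\mathbb R^n$ the estimate is due to Robert and Tamura [RTa]. Gérard and Martinez [GM] gave a short derivation from Mourre theory. Burq [Bu] introduced a proof by contradiction using semiclassical measures, and Jecko [Je] extended it to long range potentials; see also [CJK, §4.4] and [GSW]. These are the shortest arguments I know, and they concern Euclidean ends.

On scattering manifolds, Vasy and Zworski use a positive commutator in the semiclassical version of Melrose's scattering calculus [Me]. They need the sharp Gårding inequality and the symbolic functional calculus in that algebra, and an escape function built from four microlocal pieces. Rodnianski and Tao [RT] develop limiting absorption on these manifolds by elementary methods, but they too use the scattering calculus for the non-trapping bound. One can also combine the exterior estimate of Cardoso and Vodev [CV], where it applies, with propagation of singularities.

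All of these proofs are microlocal. The elementary proofs I know either assume a virial-type condition stronger than non-trapping, as in [PV], or ignore the dynamics and give the global bound $e^{C/h}$, as in [Da].

### What is new

We show that integration by parts suffices under the non-trapping hypothesis alone, provided the multiplier may be a differential operator of high order. Proposition 2 gives an exact identity
$$H_pa=r^{-2s}+\sum_jb_j^2+q\,(p-\lambda)$$
in which $a$, $b_j$ and $q$ are **polynomials** in $\xi$ with bounded coefficients. I have not found this identity, or a proof of the Theorem by differential multipliers, in the literature. It removes the machinery as follows.

| Earlier proofs | This proof |
|---|---|
| Pseudodifferential calculus | The Leibniz rule |
| Sharp Gårding inequality, or positivity of a semiclassical measure | The binomial theorem, and $B^*B\ge0$ |
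| Energy cutoffs $\psi(P)$ and their symbolic calculus | The term $q(p-\lambda)$ |
| Incoming and outgoing regions, or Mourre theory | One explicit radial multiplier |

Apart from basic facts about flows and self-adjoint operators, we quote three textbook results: interior elliptic regularity, the Weierstrass approximation theorem in $C^1$, and interpolation of Sobolev spaces. The last is needed only when $m$ is not an even integer.

Several ingredients are classical. Bounded radial multipliers go back to Morawetz [Mo] and Lavine [La], and escape functions to [MRS]. Adding an interior correction to an exterior escape function, with the correction obtained by integrating along the flow, is standard; see [DH, GM, Do]. Lemma 1 is an easy case, with parameters, of Schmüdgen's Positivstellensatz [Sch]. Its proof uses the expansions with positive coefficients of Bernstein, Hausdorff and Pólya; see [Ha, PR, Sw].

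## 2. Notation

Decreasing $\gamma$ weakens the hypothesis, and decreasing $s$ strengthens the conclusion. So we assume
$$2s=1+\delta,\qquad 0<\delta<\gamma\le1.$$

Cover $X$ by finitely many charts, each extending to a slightly larger one. In a boundary chart, regard $y$ as a point of the unit sphere and use $z=ry\in\mathbb R^n$ as coordinates. In every chart, $z$ denotes the coordinates and $\xi$ the dual variables.

Write $f\in S^k$ if $|\partial_z^\alpha f|\le C_\alpha r^{k-|\alpha|}$ for all $\alpha$. Smooth functions on $X$ lie in $S^0$. So do the $g_{ij}$, the $g^{ij}$, and the Jacobian matrices of the changes of chart. Fix $\chi_\nu\in C^\infty(X)$, supported in the charts, with $\sum\chi_\nu^2=1$. Define:

- $\mathcal P^k$: real functions on $T^*M$ that in each chart are finite sums $\sum a_\alpha(z)\xi^\alpha$ with $a_\alpha\in S^k$;
- $\mathcal D^k$: differential operators that in each chart are finite sums $\sum a_\alpha(z,h)(hD)^\alpha$ with $a_\alpha$ bounded in $S^k$, uniformly in $h$.

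The index $k$ records growth in $r$. The degree in $\xi$ is arbitrary.

**Symbols.** Say that $A\in\mathcal D^k$ has *symbol* $a\in\mathcal P^k$ if $A-a(z,hD)\in h\mathcal D^{k-\gamma}$ in each chart. Then $P\in\mathcal D^0$ has symbol $p$.

Each time $hD$ falls on a coefficient, it gains a factor $hr^{-1}$. In particular $[\mathcal D^k,\mathcal D^l]\subset h\mathcal D^{k+l-1}$. If $A\in\mathcal D^k$ and $B\in\mathcal D^l$ have symbols $a$ and $b$, the Leibniz rule therefore shows that
$$A^*\in\mathcal D^k,\quad AB\in\mathcal D^{k+l},\quad\tfrac ih[A,B]\in\mathcal D^{k+l-1}\quad\text{have symbols}\quad a,\quad ab,\quad H_ab.\tag{1}$$
Every $a\in\mathcal P^k$ is the symbol of a symmetric operator, namely the symmetric part of $\sum\chi_\nu a(z,hD)\chi_\nu$.

**Ellipticity.** The quadratic part of $p$ is uniformly definite. Hence $\xi$ is bounded on each set
$$\Sigma_\kappa=\{|p-\lambda|\le\kappa\},$$
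and elements of $\mathcal P^k$ are $O(r^k)$ there. Since $H_pr\in\mathcal P^0$, the flow $\Phi_t$ of $H_p$ is complete.

For even $m\ge0$, the norm $\|u\|_{m,l}$ is uniformly equivalent to $\sum_{j\le m}\|r^l(h\nabla)^ju\|$, and
$$\|u\|_{m+2,l}\le C\big(\|Pu\|_{m,l}+\|u\|_{0,l}\big)\tag{2}$$
whenever the right side is finite. To see (2), rescale a coordinate ball of radius $h$ to the unit ball. Then $P$ becomes a uniformly elliptic operator $\tilde P$ with uniformly smooth coefficients, and interior regularity gives
$$\|v\|_{H^{m+2}(B_{1/2})}\le C\big(\|\tilde Pv\|_{H^m(B_1)}+\|v\|_{L^2(B_1)}\big).$$
The weight $r^l$ is comparable to a constant on each ball. Multiply by it, square, and sum over a cover with bounded overlap. In particular, the domain of $P$ is $H^{2,0}$.

## 3. Positive polynomials are sums of squares

Fix $\lambda\in I$. All sums below are finite.

**Lemma 1.** *If $c\in\mathcal P^0$ and $c\ge1$ on $\Sigma_\kappa$ for some $\kappa>0$, then*
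$$c=\sum b_j^2+q\,(p-\lambda)\qquad\text{with }b_j,q\in\mathcal P^0.$$

*Proof.* Since $c=\sum\chi_\nu^2c$, it suffices to work in one chart. Let $\mathcal C$ be the set of polynomials of the required form over that chart. It is closed under sums and products. It contains every $f\in S^0$ with $\inf f>0$, because then $\sqrt f\in S^0$.

Completing squares, one variable at a time, gives
$$p-\lambda\pm\xi_j=\ell_1^2+\dots+\ell_n^2+w,\qquad\ell_i\in\mathcal P^0,\quad w\in S^0.$$
(The quadratic part of $p$ can be negative only on a closed component of $X$. There use $\lambda-p$ instead.) So $L\pm\xi_j\in\mathcal C$ for a large constant $L$. Setting $\theta_j=(L+\xi_j)/(2L)$, we get
$$\theta_j\in\mathcal C,\qquad1-\theta_j\in\mathcal C.$$

On the cube $\theta\in[0,1]^n$, the function $c$ is bounded uniformly in $z$. After adding a large multiple of $(p-\lambda)^2$ to $c$, we may therefore assume that $c\ge1$ on the whole cube, for every $z$.

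For a single variable $\theta$ and integers $d\ge l$, the binomial theorem gives
$$\theta^l=\theta^l\big(\theta+(1-\theta)\big)^{d-l}=\sum_{k=0}^d\frac{k(k-1)\cdots(k-l+1)}{d(d-1)\cdots(d-l+1)}\binom dk\theta^k(1-\theta)^{d-k}.$$
For fixed $l$, the fraction equals $(k/d)^l+O(1/d)$, uniformly in $k$. Write $c$ as a polynomial in $\theta_1,\dots,\theta_n$ with coefficients in $S^0$, and apply this formula to each monomial. We obtain
$$c=\sum_{k\in\{0,\dots,d\}^n}c_k(z)\prod_{j=1}^n\binom d{k_j}\theta_j^{k_j}(1-\theta_j)^{d-k_j},$$
where $c_k\in S^0$ and $c_k=c|_{\theta=k/d}+O(1/d)$, uniformly in $z$ and $k$. For large $d$, every $c_k$ is at least $\frac12$. All the factors then lie in $\mathcal C$, and so does $c$. ∎

## 4. Non-trapping as an identity

**Proposition 2.** *If $\lambda>0$ is non-trapping, there are $a\in\mathcal P^0$, $b_j\in\mathcal P^{-1/2}$ and $q\in\mathcal P^{-2s}$ such that*
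$$H_pa=r^{-2s}+\sum b_j^2+q\,(p-\lambda)\qquad\text{on }T^*M.\tag{3}$$

*Proof.* **Near infinity.** Let $(\sigma,\eta)$ be dual to $(r,y)$, and put $\omega=r^{-2}|\eta|_{g_\partial}^2$. Using orthonormal frames and a quadratic partition of unity on $\partial X$, we see that $\omega$ is a sum of squares of elements of $\mathcal P^0$ near infinity.

In this region $p=\sigma^2+\omega$ modulo $\mathcal P^{-\gamma}$. So $\tau:=H_pr$ satisfies
$$\tau=2\sigma\ \text{ modulo }\mathcal P^{-\gamma},\qquad H_p\tau=\frac{4\omega}r+e,\quad e\in\mathcal P^{-1-\gamma}.$$
Since $\delta<\gamma$, we can fix $r_1\ge2$ so large that
$$\tau^2+4\omega+r^{2s}e=4p+O(r^{\delta-\gamma})\ge\lambda\qquad\text{on }\Sigma_{\lambda/2}\cap\{r\ge r_1\}.$$

Let $\rho(r)=\exp\big(-(r-r_1)^{-\delta}/\delta\big)$ for $r>r_1$, and $\rho=0$ otherwise. Then $\sqrt\rho\in S^0$, $\rho'\in S^{-2s}$ and $r^{2s}\rho'\ge\rho$. Now $H_p(\rho\tau)=\rho'\tau^2+\rho H_p\tau$, which we write as
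$$H_p(\rho\tau)=4\rho\,(r^{-1}-r^{-2s})\,\omega+r^{-2s}c_\infty,\qquad c_\infty=r^{2s}\rho'\tau^2+\rho\,(4\omega+r^{2s}e).\tag{4}$$
The first term on the right is a sum of squares of elements of $\mathcal P^{-1/2}$. Also $c_\infty\in\mathcal P^0$, and $c_\infty\ge\lambda\rho$ on $\Sigma_{\lambda/2}$.

**The compact part.** The set $K=\{p=\lambda,\ r\le r_1+1\}$ is compact. By non-trapping, each point of $K$ is carried outside $K$ by some $\Phi_T$ with $T>0$. Choose $0\le\varphi\in C_c^\infty(T^*M)$, positive at that point, with $\Phi_T(\operatorname{supp}\varphi)\cap K=\emptyset$. Then
$$H_p\int_0^T\varphi\circ\Phi_{-t}\,dt=\varphi-\varphi\circ\Phi_{-T}=\varphi\qquad\text{on }K.$$
A finite sum $\beta$ of such integrals satisfies $H_p\beta>0$ on $K$.

This inequality survives $C^1$-small changes of $\beta$, so we can make $\beta$ polynomial in $\xi$. Take $\psi_\nu\in C_c^\infty(M)$, supported in the charts, with $\sum\psi_\nu=1$ near $\{r\le r_1+1\}$. By the Weierstrass theorem there are real polynomials $\beta_\nu(z,\xi)$ that approximate $\beta$ and its first derivatives on the part of $K$ over $\operatorname{supp}\psi_\nu$. For a close enough approximation, $b=\sum\psi_\nu\beta_\nu$ satisfies $H_pb>0$ on $K$. It is a polynomial in $\xi$ with compactly supported coefficients.

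By compactness, after multiplying $b$ by a constant, there is $\kappa\in(0,\lambda/2]$ with
$$r^{2s}H_pb\ge2\qquad\text{on }\Sigma_\kappa\cap\{r\le r_1+1\}.$$

**The sum.** For a constant $\Lambda>0$ put
$$a=b+\Lambda\rho\tau,\qquad c=r^{2s}H_pb+\Lambda c_\infty-1.$$
Both lie in $\mathcal P^0$. On $\Sigma_\kappa\cap\{r\le r_1+1\}$ we have $c\ge1$, because $c_\infty\ge0$ there. On the rest of $\Sigma_\kappa$, the function $r^{2s}H_pb$ is bounded and $c_\infty\ge\lambda\rho(r_1+1)>0$. So $c\ge1$ on all of $\Sigma_\kappa$ if $\Lambda$ is large. By (4),
$$H_pa=r^{-2s}+4\Lambda\rho\,(r^{-1}-r^{-2s})\,\omega+r^{-2s}c.$$
Applying Lemma 1 to $c$ gives (3), since $r^{-s}\mathcal P^0\subset\mathcal P^{-1/2}$. ∎

## 5. Proof of the Theorem

### The main estimate

Choose $A=A^*\in\mathcal D^0$, $B_j\in\mathcal D^{-1/2}$ and $Q\in\mathcal D^{-2s}$ with symbols $a$, $b_j$ and $q$. By (1) and (3),
$$\tfrac ih[P,A]=r^{-2s}+\sum B_j^*B_j+Q(P-\lambda)+hE,\qquad E\in\mathcal D^{-1-\gamma}\subset\mathcal D^{-2s}.\tag{5}$$
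Let $N$ be an even integer larger than the orders of all these operators.

Let $|\zeta-\lambda|\le1$ with $t=\operatorname{Im}\zeta\ne0$. For $f\in C_c^\infty(M)$ put
$$u=R(\zeta)f,\qquad U=\|u\|_{0,-s},\qquad F=\|f\|_{N,s}.$$
Iterating (2) with $Pu=f+\zeta u$ shows that $u\in H^{m,0}$ for all $m$, and that
$$\|u\|_{N,-s}\le C(U+F),\qquad\|u\|_{N,0}\le C(\|u\|+F).\tag{6}$$

All the operators in (5) lie in $\mathcal D^0$, and $C_c^\infty(M)$ is dense in $H^{m,0}$. So we may apply (5) to $u$, pair with $u$, and integrate by parts. With the inner product linear in the first slot, this gives
$$U^2+\sum\|B_ju\|^2=\frac2h\Big(\operatorname{Im}\langle f,Au\rangle+t\langle u,Au\rangle\Big)-\big\langle Qf+(\zeta-\lambda)Qu+hEu,\ u\big\rangle.$$

We bound the three terms on the right using (6).

- The first satisfies $|\langle f,Au\rangle|\le F\|Au\|_{0,-s}\le CF(U+F)$.
- Since $P$ is self-adjoint, $|t|\,\|u\|^2=|\operatorname{Im}\langle f,u\rangle|\le FU$. Hence $|t\langle u,Au\rangle|\le C|t|(\|u\|^2+F^2)\le CF(U+F)$.
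- The operators $Q$ and $E$ map $H^{N,-s}$ to $H^{0,s}$, uniformly in $h$. So the last term is at most $CU\big(F+(|\zeta-\lambda|+h)(U+F)\big)$ in absolute value.

Altogether,
$$U^2\le C(U+F)\Big(h^{-1}F+(h+|\zeta-\lambda|)\,U\Big).$$
Either $U\le F$, or $U+F\le2U$ and we can divide by $U$. In both cases $U\le Ch^{-1}F$ once $h$ and $|\zeta-\lambda|$ are small.

Cover $I$ by finitely many of the resulting discs in $\zeta$, and take the largest $N$. We obtain $h_0,t_0>0$ such that
$$\|R(\zeta)f\|_{0,-s}\le Ch^{-1}\|f\|_{N,s}\qquad(\operatorname{Re}\zeta\in I,\ \ 0<|t|\le t_0,\ \ h<h_0).\tag{7}$$
By density, this holds for all $f\in H^{N,s}$.

### All Sobolev orders and all $t$

The rest uses only ellipticity. By (2), the map $P-i:H^{2,0}\to L^2$ has a uniformly bounded inverse. For small $h$ so does $r^s(P-i)r^{-s}$, which differs from it by $O(h)$. Together with (2), this shows that $R(i):H^{m,s}\to H^{m+2,s}$ is uniformly bounded for even $m\ge0$. The resolvent identity
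$$R(\zeta)=\sum_{j=1}^N(\zeta-i)^{j-1}R(i)^j+(\zeta-i)^NR(\zeta)R(i)^N$$
then lets us replace $\|f\|_{N,s}$ by $\|f\|_{0,s}$ in (7).

It follows that both $R(\zeta)$ and $PR(\zeta)=1+\zeta R(\zeta)$ are $O(h^{-1})$ from $H^{0,s}$ to $H^{0,-s}$ when $0<|t|\le t_0$. The same holds for $|t|\ge t_0$, because $\|R(\zeta)\|_{L^2\to L^2}\le1/|t|$ and $|\zeta|/|t|$ is bounded there.

Since $P$ commutes with $R(\zeta)$, iterating (2) gives, for integers $k\ge1$,
$$\|R(\zeta)f\|_{2k,-s}\le C\sum_{j=0}^k\|P^jR(\zeta)f\|_{0,-s}\le\frac Ch\sum_{j=0}^{k-1}\|P^jf\|_{0,s}\le\frac Ch\|f\|_{2k-2,s}.$$
This is the Theorem for $m=2,4,6,\dots$. Taking adjoints replaces $\zeta$ by $\bar\zeta$ and $m$ by $2-m$, which gives $m=0,-2,-4,\dots$. Finally, interpolate the operator $r^{-s}R(\zeta)r^{-s}$ in the Hilbert scale $H^{m,0}=(1+h^2\Delta)^{-m/2}L^2$. This gives every real $m$. ∎

## 6. Remarks

1. Identity (3) is equivalent to non-trapping. Along a trajectory in $\{p=\lambda\}$ the function $a$ is bounded, so (3) gives $\int_{\mathbb R}r^{-2s}\,dt<\infty$. Since $\dot r$ is bounded, $r\to\infty$ in both time directions.

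2. As noted in [VZ], the $O(h)$ dependence of the coefficients on $h$ can be weakened to $o(1)$. The proof above covers this case. Replace $h\mathcal D^{k-\gamma}$ by $o(1)\mathcal D^{k-\gamma}$ in the definition of a symbol, so that $hE$ in (5) becomes $o(1)E$.

3. The proof gives no a priori bound on the order of the multiplier $A$, which depends on the flow in the compact region. This does not affect the Theorem, since the resolvent identity removes any finite loss of derivatives.

## References

[Bu] N. Burq, Semi-classical estimates for the resolvent in nontrapping geometries, *Int. Math. Res. Not.* (2002), no. 5, 221–241.

[CJK] F. Castella, T. Jecko and A. Knauf, Semiclassical resolvent estimates for Schrödinger operators with Coulomb singularities, *Ann. Henri Poincaré* 9 (2008); arXiv:math/0702009.

[CV] F. Cardoso and G. Vodev, Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds II, *Ann. Henri Poincaré* 3 (2002), 673–691.

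[Da] K. Datchev, Quantitative limiting absorption principle in the semiclassical limit, *Geom. Funct. Anal.* 24 (2014); arXiv:1309.1112.

[DH] J. J. Duistermaat and L. Hörmander, Fourier integral operators II, *Acta Math.* 128 (1972), 183–269.

[Do] S. Doi, Smoothing effects of Schrödinger evolution groups on Riemannian manifolds, *Duke Math. J.* 82 (1996), 679–706.

[GM] C. Gérard and A. Martinez, Principe d'absorption limite pour des opérateurs de Schrödinger à longue portée, *C. R. Acad. Sci. Paris* 306 (1988), 121–123.

[GSW] J. Galkowski, E. A. Spence and J. Wunsch, Optimal constants in nontrapping resolvent estimates and applications in numerical analysis, *Pure Appl. Anal.* 2 (2020); arXiv:1810.13426.

[Ha] D. Handelman, Representing polynomials by positive linear functions on compact convex polyhedra, *Pacific J. Math.* 132 (1988), 35–62.

[Je] T. Jecko, From classical to semiclassical non-trapping behaviour, *C. R. Math. Acad. Sci. Paris* 338 (2004), 545–548.

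[La] R. Lavine, Absolute continuity of positive spectrum for Schrödinger operators with long-range potentials, *J. Funct. Anal.* 12 (1973), 30–54.

[Me] R. B. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in *Spectral and Scattering Theory* (M. Ikawa, ed.), Dekker, 1994, 85–130.

[Mo] C. S. Morawetz, Time decay for the nonlinear Klein–Gordon equation, *Proc. Roy. Soc. A* 306 (1968), 291–296.

[MRS] C. S. Morawetz, J. V. Ralston and W. A. Strauss, Decay of solutions of the wave equation outside nontrapping obstacles, *Comm. Pure Appl. Math.* 30 (1977), 447–508.

[PR] V. Powers and B. Reznick, Polynomials that are positive on an interval, *Trans. Amer. Math. Soc.* 352 (2000), 4677–4692.

[PV] B. Perthame and L. Vega, Morrey–Campanato estimates for Helmholtz equations, *J. Funct. Anal.* 164 (1999), 340–355.

[RT] I. Rodnianski and T. Tao, Effective limiting absorption principles, and applications, *Comm. Math. Phys.* 333 (2015); arXiv:1105.0873.

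[RTa] D. Robert and H. Tamura, Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987), 415–442.

[Sch] K. Schmüdgen, The $K$-moment problem for compact semi-algebraic sets, *Math. Ann.* 289 (1991), 203–206.

[Sw] M. Schweighofer, An algorithmic approach to Schmüdgen's Positivstellensatz, *J. Pure Appl. Algebra* 166 (2002), 307–319.

[VZ] A. Vasy and M. Zworski, Semiclassical estimates in asymptotically Euclidean scattering, *Comm. Math. Phys.* 212 (2000), 205–217; arXiv:math/9910098.
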